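\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem*{groupthm}{Theorem A$'$}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fr}{Fr}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
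\newcommand{\x}{\times}
\newcommand{\ph}{\varphi}
\newcommand{\gen}[1]{\langle #1\rangle}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\title[Freeness of fusion-stable sets and the extension axiom]{Freeness of the monoids of fusion-stable sets is equivalent to the extension axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a fusion system $\cF$ over a finite $p$-group $S$ satisfies Puig's extension axiom if and only if the abelian monoid of $\cF$-stable finite $(S,K)$-bisets is free for every finite group $K$. This removes the Sylow axiom from Reeh's freeness theorem and provides a converse. When the Sylow axiom holds, the single group $K=S\x C_p$ decides whether $\cF$ is saturated. We also settle the homotopical question behind Reeh's theorem: for every prime $p$ there is a finite solvable group $G$ such that the monoid $[BG,\coprod_n(B\Sigma_n)^\wedge_p]$ is not free, and its map to the monoid of $G$-stable sets is neither injective nor surjective.
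\end{abstract}

\maketitle

\section{Introduction}
A finite set with a group action breaks into orbits in exactly one way. Reeh \cite{Reeh} discovered that unique decomposition survives when a finite group is replaced by its pattern of conjugation on a Sylow $p$-subgroup, or more generally by a saturated fusion system. In this paper we determine which part of saturation is responsible. It is the extension axiom, and once the sets are allowed to carry a second, commuting group action, this axiom is necessary as well as sufficient.

To be more precise, let $\cF$ be a fusion system over a finite $p$-group $S$, and let $K$ be any finite group. We view an $(S,K)$-biset as an $(S\x K)$-set through $(s,k)x=sxk^{-1}$. A finite biset $X$ is \emph{$\cF$-stable} if
\begin{equation}\label{eqStable}
\parbox[c]{.85\textwidth}{\emph{for every $\ph\colon P\to S$ in $\cF$, the restriction of $X$ along $\ph\x\id_K$ is isomorphic to the ordinary restriction of $X$ to $P\x K$.}}
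\end{equation}
The isomorphism classes of such bisets form an abelian monoid $A_+(\cF,K)$ under disjoint union. For $K=1$ this is the monoid $A_+(\cF)$ of stable $S$-sets, which is free for saturated $\cF$ by \cite[Theorem A]{Reeh}. If $\cF=\cF_S(G)$ consists of the conjugation maps of a group $G\geq S$, we speak of $G$-stable bisets. In this setting our first result says that $S$ need not be a Sylow subgroup.

\begin{groupthm}
Let $G$ and $K$ be finite groups, and let $S$ be strongly closed in a Sylow $p$-subgroup of $G$. Then the monoid of $G$-stable $(S,K)$-bisets is free.
\end{groupthm}

In Puig's formulation \cite{Puig}, saturation has two independent parts. The \emph{Sylow axiom} says that $\Out_\cF(S)$ has order prime to $p$. The \emph{extension axiom}, recalled in Definition \ref{dfnExt}, concerns extending morphisms to normalizers. The fusion systems in Theorem A$'$ satisfy the second but in general not the first; an example is a Sylow $2$-subgroup of $\mathrm{PSL}_2(7)$ inside $G=\mathrm{PGL}_2(7)$. Theorem A$'$ is a special case of the following characterization, in which a biset is called \emph{bifree} if both $S$ and $K$ act freely.

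\begin{mainthm}\label{thmA}
For a fusion system $\cF$ over a finite $p$-group $S$, the following are equivalent:
\begin{enumerate}
\item\label{itExt} $\cF$ satisfies the extension axiom.
\item\label{itAll} $A_+(\cF,K)$ is a free abelian monoid for every finite group $K$.
\item\label{itBifree} The bifree bisets in $A_+(\cF,K)$ form a free abelian monoid for every $p$-subgroup $K$ of the symmetric group $\Sigma_{|S|}$.
\end{enumerate}
When these hold, the irreducible elements of $A_+(\cF,K)$ correspond bijectively to the conjugacy classes of subgroups in the fusion system $\cF\x K$ over $S\x K$.
\end{mainthm}

In the presence of the Sylow axiom a single group $K$ is enough, and unique decomposition becomes a criterion for saturation.

\begin{mainthm}\label{thmB}
A fusion system $\cF$ over a finite $p$-group $S$ is saturated if and only if $\Out_\cF(S)$ has order prime to $p$ and the bifree bisets in $A_+(\cF,S\x C_p)$ form a free abelian monoid.
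\end{mainthm}

The second group cannot be dispensed with: without the extension axiom, $A_+(\cF)$ is sometimes free and sometimes not (Example \ref{exSmall}). We can omit the factor $C_p$ in Theorem \ref{thmB} under a condition on $S$ (Remark \ref{rmkS}), but we have not decided whether it can always be omitted.

The main content of Theorems \ref{thmA} and \ref{thmB} is that freeness implies the axioms. For the opposite direction, Reeh's proof and its variant by Gelvin--Reeh \cite{GR} already use saturation only through maps between normalizers, and our argument builds on that idea. It applies to groups $K$ of arbitrary order, and it computes the irreducible stable sets by a recursion without signs, where Gelvin--Reeh--Yal\c c\i n \cite{GRY} use alternating sums. The closest earlier converse is the theorem of Puig \cite{PuigBook} and Ragnarsson--Stancu \cite{RS} that a fusion system with a characteristic biset is saturated. We prove Theorem \ref{thmB} by extracting such a biset from freeness.

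\medskip
Stable sets were studied in \cite{Reeh} as an algebraic approximation to the monoid of homotopy classes
\[\cM(G):=\Bigl[BG,\coprod_n(B\Sigma_n)^\wedge_p\Bigr].\]
Restriction to a Sylow $p$-subgroup $S$ gives a homomorphism $\iota^*\colon\cM(G)\to A_+(\cF_S(G))$. The introduction of \cite{Reeh} reports that $\iota^*$ is bijective in all calculated cases, and that Grodal has announced it to be an isomorphism on Grothendieck groups. Both injectivity and surjectivity are left open there. A positive answer would have carried the freeness theorem over to $\cM(G)$, but the answer is negative at every prime.

\begin{mainthm}\label{thmC}
For every prime $p$ there is a finite solvable group $G$ such that $\iota^*\colon \cM(G)\to A_+(\cF_S(G))$ is neither injective nor surjective, and $\cM(G)$ is not cancellative. In particular $\cM(G)$ is not free.
\end{mainthm}

A $G$-stable set with $n$ elements gives a fusion preserving homomorphism from $S$ to a Sylow $p$-subgroup of $\Sigma_n$. Theorem \ref{thmC} therefore shows that a morphism of saturated fusion systems need not be induced by any map of $p$-completed classifying spaces, even when both systems come from finite groups. Castellana--Libman \cite{CL} proved that such a map does exist after the target is enlarged by a wreath product.

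\section{Fusion systems}\label{secFusion}
We refer to \cite[Part I]{AKO} for background. Here we recall the extension axiom and reduce it to a statement about overgroups of index $p$.

It is convenient to allow a fusion system $\cE$ over any finite group $H$. This is a category whose objects are the subgroups of $H$ and whose morphism sets $\cE(P,Q)$ consist of injective homomorphisms. It contains all conjugation maps $c_h(x)=hxh^{-1}$ with $h\in H$, and each morphism is an $\cE$-isomorphism followed by an inclusion. Isomorphic objects are called \emph{$\cE$-conjugate}, and $Q$ is \emph{$\cE$-subconjugate} to $R$ if $\cE(Q,R)\neq\emptyset$.

Throughout, $\cF$ is a fusion system over a finite $p$-group $S$. For a finite group $K$, we write $\cF\x K$ for the fusion system over $S\x K$ consisting of the restrictions of the maps $\ph\x c_k$ with $\ph\in\cF(P,S)$ and $k\in K$.

\begin{dfn}\label{dfnExt}
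Let $P\leq S$ and $\Inn(P)\leq A\leq\Aut_\cF(P)$. For $\psi\in\cF(P,S)$ put
\[N^A_\psi:=\{s\in S\mid c_s\psi\in\psi A\},\]
so that $\psi P\leq N^A_\psi\leq N_S(\psi P)$. We call $\psi^*\in\cF(P,S)$ \emph{$A$-universal} if for every $\psi\in\cF(P,S)$ there is a $\chi\in\cF(N^A_\psi,S)$ with $\chi\psi\in\psi^*A$. The system $\cF$ satisfies the \emph{extension axiom} if an $A$-universal morphism exists for each such pair $(P,A)$.
\end{dfn}

The group $N^A_\psi$ depends only on the set $\psi A$. Since $c_{\chi(s)}\chi=\chi c_s$, we also have
\begin{equation}\label{eqImage}
\psi P\leq R\leq N^A_\psi,\quad \chi\in\cF(R,S),\quad \chi\psi\in\psi'A\quad\Longrightarrow\quad \chi R\leq N^A_{\psi'}.
\end{equation}
Hence if one $A$-universal morphism exists, then every $\psi$ that maximizes $|N^A_\psi|$ is $A$-universal. This recovers the usual wording of Puig's axiom in terms of fully $A$-normalized subgroups. The next lemma is standard.

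\begin{lem}\label{lemSaturated}
Saturated fusion systems satisfy the extension axiom. The axiom passes from $\cF$ to the full subcategory on the subgroups of a strongly closed subgroup $S_0\leq S$.
\end{lem}

\begin{proof}
Let $\cF$ be saturated, and let $P_0$ be a fully normalized conjugate of $P$. Since $\Aut_S(P_0)$ is a Sylow $p$-subgroup of $\Aut_\cF(P_0)$, we can choose an $\cF$-isomorphism $\psi^*\colon P\to P_0$ such that $(\psi^*)^{-1}\Aut_S(P_0)\psi^*$ contains a Sylow $p$-subgroup $A_0$ of $A$. Given $\psi$, the $p$-group $\{\psi^{-1}c_s\psi\mid s\in N^A_\psi\}$ lies in $a^{-1}A_0a$ for some $a\in A$. Then $\ph:=\psi^*a\psi^{-1}$ satisfies $\ph c_s\ph^{-1}\in\Aut_S(P_0)$ for all $s\in N^A_\psi$, and by saturation $\ph$ extends to $N^A_\psi$. Thus $\psi^*$ is $A$-universal.

If $P\leq S_0$, strong closure forces $\psi^*P\leq S_0$ and $\chi(N^A_\psi\cap S_0)\leq S_0$ in Definition \ref{dfnExt}. This gives the second claim.
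\end{proof}

An \emph{overgroup} for $(P,A)$ is a pair $(R,\psi)$ with $\psi\in\cF(P,S)$ and $\psi P\leq R\leq N^A_\psi$. Its \emph{index} is $|R:\psi P|$. We preorder the overgroups by
\[(R,\psi)\preceq(R',\psi')\quad\text{if $\chi\psi\in\psi'A$ for some $\chi\in\cF(R,R')$,}\]
and call two overgroups equivalent if each lies below the other. If $(R^*,\psi^*)$ is a greatest element, then $\psi^*$ is $A$-universal. The following reduction is proved in the manner of Newman's diamond lemma.

\begin{lem}\label{lemDiamond}
Suppose that, for every pair $(P,A)$, any two overgroups of index $p$ have a common upper bound. Then $\cF$ satisfies the extension axiom.
\end{lem}

\begin{proof}
Fix $(P,A)$. By downward induction on $|P|$, we may assume that universal morphisms exist for all subgroups of larger order.

We claim that an overgroup $(R,\psi)$ of index greater than $1$ lies below only one maximal overgroup, up to equivalence. We prove this by a second downward induction, on $|R|$. The claim is clear if $(R,\psi)$ is maximal. Otherwise let $(R_1,\psi_1)$ and $(R_2,\psi_2)$ be maximal overgroups above it, with $\chi_i\in\cF(R,R_i)$ and $\chi_i\psi\in\psi_iA$. Neither $\chi_i$ is onto, so $R_i':=N_{R_i}(\chi_iR)$ is strictly larger than $\chi_iR$.

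Consider the group
\[B:=\{b\in\Aut_\cF(R)\mid b\psi\in\psi A\},\]
which contains $\Inn(R)$. Directly from the definitions,
\[N^B_\chi=N_S(\chi R)\cap N^A_{\chi\psi}\qquad\text{for all }\chi\in\cF(R,S).\]
In particular $R_i'\leq N^B_{\chi_i}$. Since $|R|>|P|$, there is a $B$-universal morphism $\chi^*$, and $(N^B_{\chi^*},\chi^*\psi)$ is an overgroup for $(P,A)$. Universality and \eqref{eqImage} give $\eta_i\in\cF(R_i',N^B_{\chi^*})$ with $\eta_i\chi_i\in\chi^*B$. Then
\[\eta_i\psi_i\in\eta_i\chi_i\psi A\subseteq\chi^*B\psi A=\chi^*\psi A,\]
so $(R_i',\psi_i)\preceq(N^B_{\chi^*},\chi^*\psi)$. Let $m$ be a maximal overgroup above the latter. The second induction hypothesis, applied to $(R_i',\psi_i)$, shows that $(R_i,\psi_i)$ is equivalent to $m$ for $i=1,2$. This proves the claim.

An overgroup of index $1$ lies below all others. So either all overgroups have index $1$ and we are done, or each maximal overgroup lies above one of index $p$. In the second case let $m_1,m_2$ be maximal, and choose $x_i\preceq m_i$ of index $p$. By hypothesis some maximal $m$ lies above both $x_1$ and $x_2$, and by the claim $m_1$ and $m_2$ are equivalent to $m$. Hence there is a greatest element.
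\end{proof}

\section{Burnside rings for groups}\label{secBurnside}
Let $H$ be a finite group, with Burnside ring $A(H)$. For $Q\leq H$ and $X\in A(H)\otimes\Q$, we let $c_Q(X)$ be the coefficient of $[H/Q]$ in $X$. The \emph{mark} $\Phi_Q(X)$ is the linear extension of $|X^Q|$, and $W_HQ:=N_H(Q)/Q$. The marks identify $A(H)\otimes\Q$ with the rational functions on conjugacy classes of subgroups.

In an $H$-set $X$, the number of points with stabilizer exactly $Q$ is $|W_HQ|\,c_Q(X)$. M\"obius inversion in the subgroup lattice thus gives
\begin{equation}\label{eqMobius}
|W_HQ|\,c_Q(X)=\sum_{Q\leq R\leq H}\mu(Q,R)\,\Phi_R(X).
\end{equation}

We say that a subgroup $M\leq H$ \emph{surrounds} $Q$ if it contains $N_H(Q)$ and every subgroup in which $Q$ is maximal.

\begin{lem}\label{lemSurround}
If $M$ surrounds $Q$, then $c_Q(X)=c_Q(X|_M)$ for all $X\in A(H)$.
\end{lem}

\begin{proof}
We may assume that $X$ is an $H$-set. A stabilizer properly containing $Q$ contains a subgroup in which $Q$ is maximal, so it meets $M$ in more than $Q$. Hence a point has stabilizer $Q$ in $H$ if and only if it has stabilizer $Q$ in $M$. Moreover $W_MQ=W_HQ$.
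\end{proof}

For a $p$-group $S$, Hall's formula says that $\mu(T,S)=0$ unless $T$ contains the Frattini subgroup $\Fr(S)$, in which case $\mu(T,S)=(-1)^kp^{\binom k2}$ for $|S:T|=p^k$. By \eqref{eqMobius}, the element with mark $1$ at $S$ and mark $0$ at all proper subgroups is
\begin{equation}\label{eqIdempotent}
e_S=\sum_{\Fr(S)\leq T\leq S}\frac{\mu(T,S)}{|S:T|}\,[S/T]\ \in A(S)\otimes\Q.
\end{equation}
This is a case of Gluck's idempotent formula \cite{Gluck}.

\section{Stable sets for a fusion system}\label{secStable}
Let $\cE$ be a fusion system over a finite group $H$. An element of $A(H)$ is \emph{$\cE$-stable} if its marks are constant on $\cE$-conjugacy classes, and $A_+(\cE)$ denotes the monoid of $\cE$-stable $H$-sets. Marks determine isomorphism types, so condition \eqref{eqStable} gives $A_+(\cF,K)=A_+(\cF\x K)$; compare \cite[Lemma 4.1]{Reeh}.

\begin{ex}\label{exSmall}
Let $S$ be elementary abelian, and let $\cF$ be generated by an isomorphism $P\to Q$ between distinct subgroups of order $p$. Then $\Aut_\cF(S)=1$, so the isomorphism does not extend to $S$ and the extension axiom fails.

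If $|S|=p^2$, an $S$-set $X$ is stable precisely when $c_P(X)=c_Q(X)$, so $A_+(\cF)$ is free. If $|S|=p^3$, choose distinct maximal subgroups $P_1,P_2$ containing $P$ but not $Q$, and distinct maximal subgroups $Q_1,Q_2$ containing $Q$ but not $P$. The four sets $X_{ij}:=[S/P_i]+[S/Q_j]$ are irreducible in $A_+(\cF)$, and $X_{11}+X_{22}=X_{12}+X_{21}$. So $A_+(\cF)$ is not free.
\end{ex}

We begin with a sufficient condition for freeness.

\begin{prop}\label{propFree}
Suppose that each $\cE$-conjugacy class has a chosen member $Q^*$ with the following property: for every $Q$ in the class there are a subgroup $M_Q$ surrounding $Q$ and a morphism $\theta_Q\in\cE(M_Q,H)$ with $\theta_Q(Q)=Q^*$. Then $X\mapsto(c_{Q^*}(X))_{Q^*}$ is an isomorphism from $A_+(\cE)$ to the free monoid $\prod_{Q^*}\N$.
\end{prop}

\begin{proof}
Fix representatives for the $H$-conjugacy classes of subgroups, including all the $Q^*$. For $X\in A(H)$ let $\theta_Q^*X\in A(M_Q)$ be the restriction along $\theta_Q$. Lemma \ref{lemSurround}, together with \eqref{eqMobius} for the group $M_Q$, gives
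\[|W_HQ|\bigl(c_Q(X)-c_Q(\theta_Q^*X)\bigr)=\sum_{Q\leq R\leq M_Q}\mu(Q,R)\bigl(\Phi_R(X)-\Phi_{\theta_QR}(X)\bigr).\]
If the marks of $X$ are constant on the $\cE$-classes of subgroups of order greater than $|Q|$, the right hand side equals $\Phi_Q(X)-\Phi_{Q^*}(X)$. By downward induction on the order, $X$ is therefore stable if and only if $c_Q(X)=c_Q(\theta_Q^*X)$ for every representative $Q\neq Q^*$. Written out, these equations are
\begin{equation}\label{eqRecursion}
c_Q(X)=\sum_R c_Q\bigl(\theta_Q^*[H/R]\bigr)\cdot c_R(X),
\end{equation}
where $R$ runs through the representatives.

The coefficient $c_Q(\theta_Q^*[H/R])$ counts orbits, so it is a nonnegative integer. It vanishes unless $Q^*$ fixes a point of $H/R$, which requires $R=Q^*$ or $|R|>|Q|$. Hence \eqref{eqRecursion} is a recursion. For any prescribed values $c_{Q^*}(X)\in\N$ it has exactly one solution, and this solution consists of nonnegative integers.
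\end{proof}

Next we record what freeness implies when nothing is assumed about $\cE$. The argument for part \ref{itPrivate} below is the one used for fusion-invariant representations by Cantarero--Combariza \cite[Section 2]{CC}.

\begin{lem}\label{lemBasis}
Let $\cH$ be a collection of subgroups of $H$ closed under $\cE$-subconjugation. Suppose that the $\cE$-stable sets with all stabilizers in $\cH$ form a free monoid. Then its basis consists of one set $\alpha_Q$ for each $\cE$-conjugacy class of subgroups $Q\in\cH$, and the following hold.
\begin{enumerate}
\item\label{itSupport} Every stabilizer in $\alpha_Q$ is $\cE$-subconjugate to $Q$, and every $\cE$-conjugate of $Q$ occurs as a stabilizer.
\item\label{itSpan} Every $\cE$-stable element of $A(H)$ involving only orbits $[H/R]$ with $R\in\cH$ is an integral combination of the $\alpha_Q$.
\item\label{itPrivate} Each $\cE$-conjugacy class in $\cH$ has a member $Q^*$ with this property: if some member of the class has prime index in $R\in\cH$, then $Q^*$ is contained in an $\cE$-conjugate of $R$.
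\end{enumerate}
\end{lem}

\begin{proof}
Let $Q\in\cH$, and let $N$ be a multiple of $|H|$. Prescribe the mark $N^{|Q|/|T|}$ at each $T$ that is $\cE$-subconjugate to $Q$, and the mark $0$ elsewhere. For large $N$, formula \eqref{eqMobius} yields nonnegative integers, so these are the marks of a stable set. Its stabilizers are $\cE$-subconjugate to $Q$. Let $\alpha_Q$ be a basis element that is a summand of this set and has a $Q$-fixed point. By stability each $\cE$-conjugate $Q'$ of $Q$ fixes a point of $\alpha_Q$, and by order the stabilizer of that point is $Q'$. This proves \ref{itSupport}, and shows that different classes give different basis elements. The basis is linearly independent in $A(H)$, and the marks embed its span in a product of copies of $\Z$ indexed by the classes in $\cH$. So there are no further basis elements.

By \ref{itSupport}, the sum of all the $\alpha_Q$ contains every orbit $[H/R]$ with $R\in\cH$. Adding a large multiple of this sum turns any element as in \ref{itSpan} into a stable set, and \ref{itSpan} follows.

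For \ref{itPrivate}, fix the class of $Q$ and let $Y$ be the sum of all basis elements other than $\alpha_Q$. Every member of $\cH$ outside the class is a stabilizer in $Y$. If the members of the class were also all stabilizers in $Y$, then $nY-\alpha_Q$ would lie in the monoid for large $n$, contradicting freeness. So some member $Q^*$ is not a stabilizer in $Y$. Now let a member of the class have prime index in $R\in\cH$. This member fixes a point of $\alpha_R$, hence so does $Q^*$. The stabilizer of such a point contains $Q^*$ properly and is $\cE$-subconjugate to $R$, so it is $\cE$-conjugate to $R$.
\end{proof}

We shall apply Lemma \ref{lemBasis} to $\cE=\cF\x K$ and the collection of subgroups meeting $S\x1$ and $1\x K$ trivially. These are the stabilizers in bifree bisets. They are the graphs
\[\Gamma(\theta):=\{(t,\theta(t))\mid t\in T\}\]
of the injective homomorphisms $\theta\colon T\to K$ with $T\leq S$.

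\subsection{Proving Theorems \ref{thmA} and \ref{thmB}}
The extension axiom supplies the morphisms needed in Proposition \ref{propFree}. For the converse we encode two overgroups of index $p$ in one group $K$, and Lemma \ref{lemBasis} then produces a common upper bound.

\begin{proof}[Proof of Theorem \ref{thmA}]
\ref{itExt}$\Rightarrow$\ref{itAll}. Let $Q\leq S\x K$, and let $P$ be its projection to $S$. For $\psi\in\cF(P,S)$ put $Q_\psi:=(\psi\x\id)Q$. Every $(\cF\x K)$-conjugate of $Q$ is $K$-conjugate to some $Q_\psi$. The set
\[A:=\{a\in\Aut_\cF(P)\mid Q_a\text{ is $K$-conjugate to }Q\}\]
is a subgroup of $\Aut_\cF(P)$. It contains $\Inn(P)$, because $(c_u\x c_k)Q=Q$ for $(u,k)\in Q$.

We claim that $N^A_\psi\x K$ surrounds $Q_\psi$, and hence all its $K$-conjugates. If $(s,k)$ normalizes $Q_\psi$, then $s$ normalizes $\psi P$ and $(\psi^{-1}c_s\psi\x c_k)Q=Q$, so $s\in N^A_\psi$. Now let $Q_\psi$ be maximal in $R$. Either $R\leq\psi P\x K\leq N^A_\psi\x K$, or $Q_\psi=R\cap(\psi P\x K)$. In the second case $Q_\psi$ is subnormal in $R$, because $\psi P$ is subnormal in $S$. Being maximal it is normal, so $R$ lies in the normalizer of $Q_\psi$. This proves the claim.

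Let $\psi^*$ be $A$-universal, and put $Q^*:=Q_{\psi^*}$. Given $\psi$, choose $\chi\in\cF(N^A_\psi,S)$ and $a\in A$ with $\chi\psi=\psi^*a$. Then $(\chi\x\id)Q_\psi=(\psi^*\x\id)Q_a$ is $K$-conjugate to $Q^*$. So any $K$-conjugate of $Q_\psi$ is sent to $Q^*$ by a morphism $\chi\x c_k$ defined on $N^A_\psi\x K$. Proposition \ref{propFree} now gives \ref{itAll} and the last sentence of the theorem.

\ref{itAll}$\Rightarrow$\ref{itBifree}. Summands of bifree bisets are bifree, so the bifree basis elements of $A_+(\cF,K)$ form a basis of the submonoid.

\ref{itBifree}$\Rightarrow$\ref{itExt}. Let $(R_1,\psi_1)$ and $(R_2,\psi_2)$ be overgroups of index $p$ for a pair $(P,A)$. By Lemma \ref{lemDiamond} it suffices to find a common upper bound.

We first amalgamate $R_1$ and $R_2$, as in Neumann's permutational product \cite{Neumann}. Put $n:=p|P|\leq|S|$. Restricted along $\psi_i$, the regular $R_i$-set is a free $P$-set with $n$ elements. So there are embeddings $j_i\colon R_i\to\Sigma_n$ with $j_1\psi_1=j_2\psi_2=:j$. The group $K_0:=\gen{j_1R_1,j_2R_2}$ satisfies
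\begin{equation}\label{eqK}
c_kj\in jA\qquad\text{for all }k\in K_0,
\end{equation}
since this holds for its generators. Let $K$ be a Sylow $p$-subgroup of $K_0$ containing $j_1R_1$. After conjugating $j_2$ by an element of $K_0$, we have $j_2R_2\leq K$ and $j_2\psi_2=ja$ for some $a\in A$. Replacing $\psi_2$ by $\psi_2a^{-1}$ gives an equivalent overgroup and restores the equation $j_2\psi_2=j$.

For $\psi\in\cF(P,S)$ put $Q_\psi:=\{(\psi(u),j(u))\mid u\in P\}$. By \eqref{eqK} these subgroups make up one $(\cF\x K)$-conjugacy class. Let $Q_{\psi^*}$ be the member provided by Lemma \ref{lemBasis}\ref{itPrivate}. As $Q_{\psi_i}$ has index $p$ in $\Gamma(j_i)$, there are $\chi_i\in\cF(R_i,S)$ and $k_i\in K$ with
\[Q_{\psi^*}\leq(\chi_i\x c_{k_i})\Gamma(j_i).\]
Write $c_{k_i}^{-1}j=ja_i=j_i\psi_ia_i$ with $a_i\in A$. For $u\in P$, the only element on the right with second coordinate $j(u)$ has first coordinate $\chi_i\psi_ia_i(u)$. Hence $\psi^*=\chi_i\psi_ia_i$ for $i=1,2$. By \eqref{eqImage}, the overgroup $(N^A_{\psi^*},\psi^*)$ is a common upper bound.
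\end{proof}

Theorem A$'$ follows from Theorem \ref{thmA} and Lemma \ref{lemSaturated}. For Theorem \ref{thmB} we use the following result.

\begin{thm}[{\cite{PuigBook}, \cite[Corollary 6.7]{RS}}]\label{thmCharacteristic}
Suppose that there is a finite $(S,S)$-biset $\Omega$ whose stabilizers are graphs of morphisms in $\cF$, which is $\cF$-stable on both sides, and for which $|\Omega|/|S|$ is prime to $p$. Then $\cF$ is saturated.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thmB}]
A saturated system satisfies the Sylow axiom, and its monoids are free by Lemma \ref{lemSaturated} and Theorem \ref{thmA}.

For the converse put $K:=S\x C_p$ and $H:=S\x K$. Let $\Theta$ be the set of embeddings $(\beta,\lambda)\colon S\to K$, where $\lambda\in\Hom(S,C_p)$ and $\beta$ runs through representatives for $\Out_\cF(S)$, including the identity. The graphs $\Gamma(\theta)$ with $\theta\in\Theta$ are pairwise non-conjugate in $H$. Their $H$-conjugates form a union of $(\cF\x K)$-conjugacy classes, and
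\[|W_H\Gamma(\theta)|=|C_K(\theta S)|=p\,|Z(S)|.\]
Induce the element \eqref{eqIdempotent} from each $\Gamma(\theta)\cong S$ to $H$, and take the sum:
\begin{equation}\label{eqX}
X:=\sum_{\theta\in\Theta}\ \sum_{\Fr(S)\leq T\leq S}\frac{\mu(T,S)}{|S:T|}\,[H/\Gamma(\theta|_T)].
\end{equation}
The summand for $\theta$ has mark $|W_H\Gamma(\theta)|$ at the conjugates of $\Gamma(\theta)$ and mark $0$ elsewhere. Hence the marks of $X$ are constant on $(\cF\x K)$-conjugacy classes. For $T\geq\Fr(S)$, each restriction $\lambda|_T$ is shared by exactly $|\Hom(S/T,C_p)|=|S:T|$ homomorphisms $\lambda$. The denominators therefore cancel, and $X$ is a stable element of $A(H)$.

Let $\Delta:=\Gamma(\id,1)$, so that $c_\Delta(X)=1$. By Lemma \ref{lemBasis}\ref{itSpan}, $X$ is an integral combination of the basis elements $\alpha_Q$. No graph has larger order than $\Delta$, so $\alpha_\Delta$ is the only basis element containing $[H/\Delta]$. It follows that $c_\Delta(\alpha_\Delta)=1$. By stability and the equality of the orders $|W_H\Gamma(\theta)|$, the set $\alpha_\Delta$ contains each of the $|\Out_\cF(S)|$ orbits $[H/\Gamma(\beta,1)]$ exactly once. By Lemma \ref{lemBasis}\ref{itSupport} its other orbits have the form $[H/\Gamma(\ph,1)]$, with $\ph\in\cF(T,S)$ and $T<S$.

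The quotient $\Omega_0:=\alpha_\Delta/C_p$ is thus an $(S,S)$-biset that is $\cF$-stable on the left. Its stabilizers are graphs of morphisms in $\cF$, and
\[|\Omega_0|/|S|\equiv|\Out_\cF(S)|\not\equiv0\pmod p.\]
Let $\Omega:=\Omega_0\x_S\Omega_0^{\mathrm{op}}$, where $\Omega_0^{\mathrm{op}}$ is the opposite biset. Then $\Omega$ is stable on both sides, and $|\Omega|/|S|=(|\Omega_0|/|S|)^2$. By the double coset formula its stabilizers are again graphs of morphisms in $\cF$. Theorem \ref{thmCharacteristic} shows that $\cF$ is saturated.
\end{proof}

\begin{rmk}\label{rmkS}
Suppose that each maximal subgroup of $S$ is fixed pointwise by a non-inner automorphism of $p$-power order. Then Theorem \ref{thmB} holds with $K=S$. To see this, let $\Theta$ in \eqref{eqX} be a set of representatives for $\Out(S)$. By Hall's formula the coefficients $\mu(T,S)/|S:T|$ lie in $\frac1p\Z$. For $T<S$, the orbit $[H/\Gamma(\theta|_T)]$ is constant on the cosets of a nontrivial $p$-subgroup of $\Out(S)$. So $X$ is again integral, and the proof continues with $\Omega_0=\alpha_\Delta$.
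\end{rmk}

\section{The monoid of maps between classifying spaces}\label{secHomotopy}
In this section we prove Theorem \ref{thmC}. We first identify a part of $\cM(G)$ with the conjugacy classes of complements to a normal $p$-subgroup. We then construct one group with too many complements and one with too few.

A finite $G$-set $X$ determines a class $\widehat X\in\cM(G)$. The assignment is additive, and $\iota^*\widehat X=X|_S$. We use the following description of mapping spaces \cite[Proposition 2.1]{BLO}, which goes back to Dwyer--Zabrodsky and Mislin. For a finite $p$-group $P$ and a finite group $L$, the components of $\Map(BP,BL^\wedge_p)$ correspond bijectively to the conjugacy classes of homomorphisms $\rho\colon P\to L$, and the natural map from $BC_L(\rho P)^\wedge_p$ to the component of $\rho$ is a homotopy equivalence.

\begin{lem}\label{lemRigid}
Let $P$ be a normal $p$-subgroup of a finite group $G$. Then $X\mapsto\widehat X$ is a bijection from the isomorphism classes of $G$-sets on which $P$ acts regularly to the elements of $\cM(G)$ that restrict to the regular $P$-set.
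\end{lem}

\begin{proof}
Let $n:=|P|$, and use $EG/P$ with its free $G/P$-action as a model for $BP$. For any space $Y$ we have $\Map(BG,Y)\simeq\Map(EG/P,Y)^{hG/P}$. Consider the map induced by completion on the components of the regular representation,
\[\Map(EG/P,B\Sigma_n)_{\mathrm{reg}}\longrightarrow\Map(EG/P,(B\Sigma_n)^\wedge_p)_{\mathrm{reg}}.\]
Both components are $G/P$-invariant, and the map is equivariant. The centralizer $C$ of the regular representation is isomorphic to $P$, so $BC$ is $p$-complete. By the description above, the map is $BC\to BC^\wedge_p$ up to homotopy, and is hence an equivalence. It therefore induces an equivalence on homotopy fixed points. Taking $\pi_0$ gives the lemma.
\end{proof}

The $G$-sets in Lemma \ref{lemRigid} are the sets $G/K$ with $K$ a complement to $P$. We shall control complements through centralizers, using the mod $p$ homology cover of a graph and an argument from Smith theory.

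Let $L_1,L_2$ be subgroups of a finite group $G_0$, and put $T:=L_1\cap L_2$. The \emph{coset graph} $\Lambda$ has vertex set $G_0/L_1\sqcup G_0/L_2$ and edge set $G_0/T$, where $gT$ joins $gL_1$ to $gL_2$. We write $v_1,v_2$ and $e$ for the trivial cosets.

\begin{lem}\label{lemCover}
There are a finite group $G$, a homomorphism $\pi\colon G\to G_0$ whose kernel is a $p$-group, and homomorphisms $\sigma_i\colon L_i\to G$ lifting the inclusions and agreeing on $T$, with the following property. If $t\in T$ has order $p$, then $\pi(C_G(\sigma_1(t)))$ preserves the component of the fixed subgraph $\Lambda^t$ that contains $e$.
\end{lem}

\begin{proof}
Let $\partial\colon C_1\to C_0$ be the chain complex of $\Lambda$ over $\F_p$, with $\partial(ge)=gv_2-gv_1$. Define the subgroup
\[G:=\{(m,g)\in C_1\rtimes G_0\mid\partial m=gv_1-v_1\},\]
and let $\pi$ be the projection. The formulas $\sigma_1(l):=(0,l)$ and $\sigma_2(l):=(e-le,l)$ define homomorphisms into $G$ that agree on $T$.

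If $(m,g)\in G$ commutes with $(0,t)$, then $gt=tg$ and $tm=m$. In particular $g$ permutes the components of $\Lambda^t$. Let $\varepsilon\colon C_0\to\F_p$ add up the coefficients of the vertices in the component containing $e$. The invariant chain $m$ is a linear combination of fixed edges and of sums over free $\gen t$-orbits of edges. The map $\varepsilon\partial$ vanishes on a fixed edge, because its ends lie in the same component of $\Lambda^t$. It vanishes on an orbit sum, because $\varepsilon$ is $t$-invariant. Hence $\varepsilon(gv_1)=\varepsilon(v_1)=1$, so $gv_1$ lies in the component of $e$.
\end{proof}

Fix a prime $q\equiv1\pmod p$, and let $D=U\rtimes\gen t$ be the nonabelian group with $|U|=q$ and $t$ of order $p$. The subgroup $\gen t$ is maximal and self-normalizing, so $t$ fixes exactly one point of $D/\gen t$. Let $V$ be the augmentation submodule of $\F_p[D/\gen t]$. Then $V^U=0$, and we can choose $0\neq v\in V$ fixed by $t$.

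The first example has two complements that share a Sylow $p$-subgroup without being conjugate. This group-theoretic phenomenon was first exhibited by Losey--Stonehewer \cite{LS}.

\begin{prop}\label{propInjective}
There is a finite solvable group $G$ for which $\iota^*$ is not injective and $\cM(G)$ is not cancellative.
\end{prop}

\begin{proof}
Take $G_0:=V\rtimes D$, $L_1:=D$ and $L_2:=vDv^{-1}$. Then $T=C_D(v)=\gen t$. Let $G$ be given by Lemma \ref{lemCover}, and let $P$ be the kernel of $G\to G_0\to D$. This is a $p$-group, so $G$ is solvable. The groups $K_i:=\sigma_i(L_i)$ are complements to $P$, and both contain $\tau:=\sigma_1(t)$. The $G$-sets $X_i:=G/K_i$ have the same restriction $S/\gen\tau$ to the Sylow subgroup $S:=P\gen\tau$.

Suppose that $K_2=gK_1g^{-1}$. Since $G=PK_1$, we may take $g\in P$. Then $g\tau g^{-1}$ and $\tau$ lie in $K_2$ and have the same image in $D$, so they are equal. The edges at $v_i$ form the set $L_i/\gen t$, in which $t$ fixes only $e$. So the component of $e$ in $\Lambda^t$ is a single edge, and Lemma \ref{lemCover} gives $\pi(g)\in T\cap V=1$. This forces $L_1=L_2$, which is false. Hence $X_1\not\cong X_2$, and $\widehat X_1\neq\widehat X_2$ by Lemma \ref{lemRigid}. Thus $\iota^*$ is not injective.

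Put $r:=(q-1)/p$ and $m:=|P|$. The $D$-sets $[D/\gen t]$ and $[D/D]+r[D/U]$ have isomorphic restrictions to $\gen t$. They therefore give two homomorphisms $D\wr\Sigma_m\to\Sigma_{qm}$ that agree on $\gen t\wr\Sigma_m$. This subgroup is a complement to the normal $p'$-subgroup $U^m$, so its inclusion is a mod $p$ homology equivalence. The two resulting maps $B(D\wr\Sigma_m)\to(B\Sigma_{qm})^\wedge_p$ are consequently homotopic. Precomposing with the monomial embedding $G\to K_i\wr\Sigma_m\cong D\wr\Sigma_m$ shows that the two $G$-sets induced from $K_i$ have the same class in $\cM(G)$:
\[\widehat{G/\gen\tau}=\widehat X_i+r\cdot\widehat{G/U_i}\qquad(i=1,2).\]
Here $U_i$ is the subgroup of order $q$ in $K_i$. The $U_i$ are Sylow $q$-subgroups of $G$, so $G/U_1\cong G/U_2$. Since $\widehat X_1\neq\widehat X_2$, cancellation fails.
\end{proof}

\begin{prop}\label{propSurjective}
There is a finite solvable group $G$ for which $\iota^*$ is not surjective.
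\end{prop}

\begin{proof}
Let $D_i=U_i\rtimes\gen{t_i}$, for $i=1,2$, be copies of $D$. Put $w:=v\otimes v$ and
\[G_0:=(V\otimes V)\rtimes(D_1\x D_2),\qquad L_1:=D_1\x\gen{t_2},\qquad L_2:=w(\gen{t_1}\x D_2)w^{-1}.\]
Since $t_1$ and $t_2$ fix $w$, we have $T=\gen{t_1,t_2}$. The unique subgroups of order $q$ in $L_1$ and $L_2$ are $U_1$ and $wU_2w^{-1}$, and these do not commute. Indeed, for $1\neq u\in U_2$ we have $wuw^{-1}=(w-uw,u)$, where $w-uw\neq0$, while $(V\otimes V)^{U_1}=0$.

Let $G$ be given by Lemma \ref{lemCover}, and put $\tau_i:=\sigma_1(t_i)$. The map $G\to D_1\x D_2$ is onto, and its kernel $P$ is a $p$-group. So $G$ is solvable with Sylow $p$-subgroup $S:=P\gen{\tau_1,\tau_2}$. Consider the $S$-set
\[X:=S/\gen{\tau_1,\tau_2},\]
on which $P$ acts regularly.

We first show that $X$ is $G$-stable. For $i=1,2$, the action on $X$ extends to $G_i:=P\sigma_i(L_i)$, because $X\cong G_i/\sigma_i(L_i)$. Let $Q$ and $gQg^{-1}$ be subgroups of $S$, with $g\in G$. If $Q\leq P$, then both act freely on $X$. Otherwise $Q$ projects onto $\gen{t_1}\leq D_1$ or onto $\gen{t_2}\leq D_2$. These subgroups are self-normalizing, so $g\in G_2$ or $g\in G_1$ respectively. In every case $Q$ and $gQg^{-1}$ have equally many fixed points.

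Next we bound the centralizers of $\tau_1$ and $\tau_2$. The element $t_1$ is central in $L_2$, so it fixes every edge at $v_2$. It fixes only one edge at $v_1$, because $L_1/T\cong D_1/\gen{t_1}$. Translating by $L_2$, we see that it fixes only one edge at each neighbour of $v_2$. The component of $e$ in $\Lambda^{t_1}$ is therefore the star of $v_2$, whose stabilizer is $L_2$. The same argument applies with the indices exchanged, and Lemma \ref{lemCover} gives
\begin{equation}\label{eqCentralizers}
\pi(C_G(\tau_1))\leq L_2\qquad\text{and}\qquad\pi(C_G(\tau_2))\leq L_1.
\end{equation}

Suppose that $X$ lies in the image of $\iota^*$. By Lemma \ref{lemRigid} the action on $X$ extends to $G$. The stabilizer of the trivial coset is then a complement $K$ to $P$ containing $\tau_1$ and $\tau_2$. Let $U_i'\leq K$ correspond to $U_i$ under the isomorphism $K\to D_1\x D_2$. Then $U_1'$ centralizes $\tau_2$, and $U_2'$ centralizes $\tau_1$. By \eqref{eqCentralizers} we get $\pi(U_1')=U_1$ and $\pi(U_2')=wU_2w^{-1}$. But $U_1'$ and $U_2'$ commute, while these images do not. This contradiction shows that $X$ is not in the image.
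\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $G$ be the product of the groups in Propositions \ref{propInjective} and \ref{propSurjective}. Each factor is a retract of $G$, compatibly with Sylow subgroups. So the homomorphism $\iota^*$ for each factor is a retract of the one for $G$. Injectivity, surjectivity and cancellativity of the source all pass to retracts, and hence all three fail for $G$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKO} M. Aschbacher, R. Kessar and B. Oliver, \emph{Fusion systems in algebra and topology}, London Math. Soc. Lecture Note Ser. 391, Cambridge University Press, 2011.

\bibitem{BLO} C. Broto, R. Levi and B. Oliver, \emph{Homotopy equivalences of $p$-completed classifying spaces of finite groups}, Invent. Math. \textbf{151} (2003), 611--664.

\bibitem{CC} J. Cantarero and G. Combariza, \emph{Uniqueness of factorization for fusion-invariant representations}, arXiv:2303.10341.

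\bibitem{CL} N. Castellana and A. Libman, \emph{Wreath products and representations of $p$-local finite groups}, Adv. Math. \textbf{221} (2009), 1302--1344.

\bibitem{GR} M. Gelvin and S. P. Reeh, \emph{Minimal characteristic bisets for fusion systems}, J. Algebra \textbf{427} (2015), 345--374.

\bibitem{GRY} M. Gelvin, S. P. Reeh and E. Yal\c c\i n, \emph{On the basis of the Burnside ring of a fusion system}, J. Algebra \textbf{423} (2015), 767--797.

\bibitem{Gluck} D. Gluck, \emph{Idempotent formula for the Burnside algebra with applications to the $p$-subgroup simplicial complex}, Illinois J. Math. \textbf{25} (1981), 63--67.

\bibitem{LS} G. O. Losey and S. E. Stonehewer, \emph{Local conjugacy in finite soluble groups}, Quart. J. Math. Oxford (2) \textbf{30} (1979), 183--190.

\bibitem{Neumann} B. H. Neumann, \emph{Permutational products of groups}, J. Austral. Math. Soc. \textbf{1} (1960), 299--310.

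\bibitem{Puig} L. Puig, \emph{Frobenius categories}, J. Algebra \textbf{303} (2006), 309--357.

\bibitem{PuigBook} L. Puig, \emph{Frobenius categories versus Brauer blocks}, Progr. Math. 274, Birkh\"auser, 2009.

\bibitem{RS} K. Ragnarsson and R. Stancu, \emph{Saturated fusion systems as idempotents in the double Burnside ring}, Geom. Topol. \textbf{17} (2013), 839--904.

\bibitem{Reeh} S. P. Reeh, \emph{The abelian monoid of fusion-stable finite sets is free}, Algebra Number Theory \textbf{9} (2015), 2303--2324; arXiv:1302.4628.

\end{thebibliography}

\end{document}
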